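\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hc}{\textsc{HybCore}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Rpe}{\bar{\mathbb{R}}_{+}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\od}{\mathsf{od}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\fst}{\operatorname{\mathsf{fst}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\last}{\operatorname{\mathsf{last}}}
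\newcommand{\True}{\mathsf{true}}
\newcommand{\False}{\mathsf{false}}
\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\now}[1]{\lceil #1\rceil}
\newcommand{\ass}{\mathrel{:=}}
\newcommand{\mif}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\mwhile}[3]{#1\ \mathsf{while}\ #2\ \{#3\}}
\newcommand{\To}{\Downarrow}
\newcommand{\evo}{\mathrel{\Downarrow_{\mathsf{e}}}}
\newcommand{\conc}{\mathbin{\frown}}
\newcommand{\emp}{\mathord{\circleddash}}
\newcommand{\rn}[3]{\ensuremath{(\mathbf{#1}^{\mathbf{#2}}_{\mathbf{#3}})}}
\newcommand{\rl}[3]{#1\ \dfrac{#2}{#3}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1.}}\ }

\title{Adequacy for Hybrid While-Loops by Counting Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs of the hybrid language \hc{} run in real time, and their loops may
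unfold infinitely often before a finite deadline. Goncharov and Neves proved
that the operational semantics of this language is sound and adequate for a
monad of trajectories. Their argument passes through a second denotational
semantics, for durations, and through the construction of hybrid iteration
from least fixpoints in an auxiliary monad.

We give a short proof that needs neither. By adding a counter to a loop, we
deduce from the equational laws of iteration that the loop denotes the
concatenation of its rounds. Soundness and adequacy then follow together by one
induction on programs. The theorem is obtained for every iteration operator on
the hybrid monad that satisfies the fixpoint law and is invariant under
renaming.
\end{abstract}

\section{Introduction}

\head{Motivation and context}
A hybrid program alternates instantaneous computation with continuous
evolution, and so its meaning is a \emph{trajectory}, a function on an initial
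segment of time. The language \hc{} of Goncharov and Neves~\cite{GN19} isolates
this kind of computation. It has two operational judgements: one gives the
\emph{duration} of a program, and the other, defined with the help of the first,
gives its value at a chosen instant. The main theorem of~\cite{GN19} says that
these judgements describe exactly the trajectory that the program denotes in the
\emph{hybrid monad}~$\HH$ of~\cite{GJN18}.

Two things make this theorem delicate. First, the fixpoint equation of a loop
that unfolds forever says nothing about the limit of its unfolding times, or
about later instants. One has to show that the denotation has no value there,
and iteration on $\HH$ is not given as a least fixpoint. Second, a trajectory
can break off long before the duration judgement says that the program stops.

In~\cite{GN19}, the first point is settled by presenting $\HH$ as a retract of a
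monad of partial trajectories and importing a lemma on finite approximants in
that monad. The second is settled by constructing a duration monad as a quotient
of a coalgebraic one, proving an adequacy theorem for it, and comparing the two
denotational semantics. Soundness and adequacy are then separate inductions.

\head{Contributions and overview}
We prove the same theorem (Theorem~\ref{thm:main}), for the same language and
rules, with two elementary arguments in place of these constructions.
\begin{itemize}
\item \emph{A counter excludes spurious values.} Let the loop tag each value with
the number of the current round. The laws of iteration show that this leaves the
domain of its trajectory unchanged, and that from round $m$ on all tags are at
least $m$. A value occurring after all rounds would thus have a tag exceeding
every natural number (Lemma~\ref{lem:run}).
\item \emph{Durations need only bound trajectories.} If a trajectory converges,
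the duration judgement reports its endpoint. Otherwise, the reported duration
lies strictly above its domain. This invariant passes through every construct
(Proposition~\ref{prop:correct}), so durations need no denotational model.
\end{itemize}
The only result we import is that $\HH$ is an Elgot monad~\cite{GJN18}, which
\cite{GN19} already presupposes in order to interpret loops. We never use the
definition of its iteration operator.

\head{Related work}
The language, its semantics and the theorem are due to~\cite{GN19}, which
contains the only earlier proof known to us. Goncharov, Neves and
Proen\c{c}a~\cite{GNP20} prove adequacy for an imperative counterpart of \hc{}
with simpler rules. They use a different monad, an instance of a construction of
Diezel and Goncharov~\cite{DG20}, on which iteration is a least fixpoint, and
they observe that no such description is available for~$\HH$. Neves, Proen\c{c}a
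and Souza~\cite{NPS25} treat a stochastic imperative language. These theorems
concern other languages and do not subsume the present one.

That uniformity can do the work of leastness is an established idea. The law
appears in Bloom and \'Esik~\cite{BE93} as the functorial dagger implication, and
it underlies Plotkin's characterisation of the least fixpoint operator on domains
(see~\cite{SP00}). Goncharov~\cite{Gon21} derives a least fixpoint property from
uniformity for free iteration algebras, in categories with a natural number
object. Our counter argument belongs to this tradition; what we add is its use
on~$\HH$, where the counter can be read off a divergent trajectory.

\section{Preliminaries and Notation}\label{sec:prelim}

All constructions take place in the category of sets, and composition is written
by juxtaposition. We put $\Rp=[0,\infty)$, $\Rpe=[0,\infty]$ and
$\sup\emptyset=0$. Monads are given as Kleisli triples $(T,\eta,(-)^\star)$, with
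$Th=(\eta h)^\star$. The monad laws give $f^\star(Th)=(fh)^\star$ and
$(Th)f^\star=((Th)f)^\star$.

An \emph{iteration operator} sends each $f\colon X\to T(Y+X)$ to some
$f^\dagger\colon X\to TY$. We use two laws, \emph{fixpoint} and \emph{renaming}:
\begin{gather}
f^\dagger=[\eta,f^\dagger]^\star f,\tag{fix}\label{eq:fix}\\
fh=T(k+h)\,g\quad\text{implies}\quad f^\dagger h=(Tk)\,g^\dagger,
\tag{ren}\label{eq:ren}
\end{gather}
where $g\colon X'\to T(Y'+X')$, $h\colon X'\to X$ and $k\colon Y'\to Y$.

Both hold in every \emph{Elgot monad}. Indeed, the axioms of an Elgot monad
include \eqref{eq:fix}, \emph{uniformity}, which is \eqref{eq:ren} for $k=\id$,
and \emph{naturality}, which states that
$j^\star g^\dagger=([(T\inl)j,\eta\inr]^\star g)^\dagger$ for $j\colon Y'\to TY$.
Taking $j=\eta k$ gives $(Tk)g^\dagger=(T(k+\id)g)^\dagger$. If
$fh=T(k+h)g=T(\id+h)\,T(k+\id)g$, the right-hand side equals $f^\dagger h$ by
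uniformity.

\section{The Language \hc}\label{sec:lang}

We recall the language from~\cite{GN19}. Its types are $\mathbb N$, $\mathbb R$,
$1$, $2$ and their products, and we identify them with the corresponding sets.
\emph{Values} $v,w$ are built from variables, constants, pairing and a signature
of total functions, among them solutions of differential equations.
\emph{Computations} are given by
\begin{align*}
p,q\ ::=\ {}&\now v\ \mid\ \brks{x,y}\ass v;\,p\ \mid\ \mif{v}{p}{q}\ \mid\ x\ass p;\,q\\
\mid\ {}&x\ass t.\,v\mathbin{\&}w\ \mid\ \mwhile{x\ass p}{w}{q}.
\end{align*}
The first four constructs are return, pattern matching, branching and sequencing,
typed as usual. The fifth follows the curve $t\mapsto v$ in a type $A$ for as
long as the guard $w$ holds of the current value~$x\colon A$. In the loop, $p$,
$q$ and $x$ have a common type $A$, which is the type of the loop, and $x$ is
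bound in the guard $w$ and the body $q$.

A \emph{program} is a closed, well-typed computation. Its \emph{size} is the
number of computation constructs in it; substitution of values does not affect
size. As is implicit in the rules of~\cite{GN19}, closed values of type $A$ are
identified with the elements of $A$ that they denote.

For the last two constructs we fix the following notation. The predicate
$b\colon A\to2$ is the guard, $b(a)=w[a/x]$. We abbreviate
\[
C=(x\ass t.\,v\mathbin{\&}w),\qquad W(p)=(\mwhile{x\ass p}{w}{q}),
\]
and associate with $C$ the curve $\varphi(s)=v[s/t]$ and the interval
\[
I=\{r\in\Rp\mid b(\varphi(s))\text{ for all }s\in[0,r]\}.
\]
This interval is $[0,d]$ with $d\in\Rp$ or $[0,d)$ with $d\in\Rpe$. A guard counts
as false at time $\infty$. This convention, too, is implicit in~\cite{GN19},
where $x\ass t.\,t\mathbin{\&}\True$ runs forever.

\section{Operational Duration Semantics}\label{sec:dur}

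An \emph{outcome} $o$ of type $A$ is either a pair $\brks{d,a}\in\Rp\times A$,
for termination with $a$ after time $d$, or a number $d\in\Rpe$, for divergence.
In both cases we put $|o|=d$, and $d'+o$ is the outcome obtained by adding $d'$ to
the duration of $o$. Figure~\ref{fig:dur} lists the rules of~\cite{GN19} for the
judgement $p\To o$; rules that differ only in the kind of outcome have been
merged. Derivations are well-founded trees, possibly infinitely branching.

\begin{figure}[t]
\small
\begin{gather*}
\dfrac{}{\now a\To\brks{0,a}}\qquad
\dfrac{p[a/x,a'/y]\To o}{\brks{x,y}\ass\brks{a,a'};\,p\To o}\qquad
\dfrac{p\To o}{\mif{\True}{p}{q}\To o}\qquad
\dfrac{q\To o}{\mif{\False}{p}{q}\To o}\\[2ex]
\rl{\rn{tr}{d}{1}}{\forall s\le d.\ b(\varphi(s))\qquad
 \forall\varepsilon>0.\ \exists s\in(d,d+\varepsilon).\ \neg b(\varphi(s))}
 {C\To\brks{d,\varphi(d)}}\\[2ex]
\rl{\rn{tr}{d}{2}}{\forall s<d.\ b(\varphi(s))\qquad
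 d=\infty\text{ or }\neg b(\varphi(d))}{C\To d}\\[2ex]
\rl{\rn{seq}{d}{1}}{p\To d}{x\ass p;\,q\To d}\qquad
\rl{\rn{seq}{d}{2,3}}{p\To\brks{d,a}\qquad q[a/x]\To o}{x\ass p;\,q\To d+o}\\[2ex]
\rl{\rn{wh}{d}{1}}{p\To d}{W(p)\To d}\qquad
\rl{\rn{wh}{d}{2}}{p\To\brks{d,a}\qquad\neg b(a)}{W(p)\To\brks{d,a}}\\[2ex]
\rl{\rn{wh}{d}{3,4}}{p\To\brks{d,a}\qquad b(a)\qquad W(q[a/x])\To o}{W(p)\To d+o}\\[2ex]
\rl{\rn{wh}{d}{5}}{p\To\brks{d_0,a_0}\qquad
 \bigl(q[a_i/x]\To\brks{d_{i+1},a_{i+1}}\bigr)_{i\in\mathbb N}\qquad
 \forall i.\ b(a_i)}{W(p)\To\sum_i d_i}
\end{gather*}
\caption{Rules for durations}\label{fig:dur}
\end{figure}

The next fact is also in~\cite{GN19}, where existence is deduced from a
small-step semantics. We prove it directly.

\begin{lemma}\label{lem:total}
For every program $p$ there is exactly one outcome $o(p)$ with $p\To o(p)$.
\end{lemma}

\begin{proof}
We use induction on size. The premises of \rn{tr}{d}{1} say that $I=[0,d]$, and
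those of \rn{tr}{d}{2} that $I=[0,d)$, which settles the case of $C$. For the
other constructs except loops, exactly one rule instance applies, determined by
the outcomes of smaller programs.

For $W(p)$, put $p_0=p$, and put $p_{n+1}=q[a_n/x]$ whenever
$o(p_n)=\brks{d_n,a_n}$ with $b(a_n)$. All $p_n$ are smaller than $W(p)$. If the
sequence stops at $p_m$, then \rn{wh}{d}{5} applies to no $W(p_n)$. The only
outcome of $W(p_m)$ is $o(p_m)$, and for $n<m$ the only applicable rule is
\rn{wh}{d}{3,4}, which passes existence and uniqueness from $W(p_{n+1})$ to
$W(p_n)$. If the sequence is infinite, \rn{wh}{d}{5} gives
$W(p_n)\To\sum_{i\ge n}d_i$ for every $n$. The only other applicable rule is
\rn{wh}{d}{3,4}, which turns this judgement for $n+1$ into the one for $n$. By
induction on derivations there are no further outcomes.
\end{proof}

\noindent
Inspecting the first premise of each rule for sequencing and loops, we also get
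\begin{equation}\label{eq:mono}
|o(x\ass p;\,q)|\ge|o(p)|\qquad\text{and}\qquad|o(W(p))|\ge|o(p)|.
\end{equation}

\section{Denotational Semantics}\label{sec:den}

A \emph{trajectory} over $X$ is a triple $U=\brks{\alpha,d,e}$, where either
$\alpha\in\{\cc,\cd\}$, $d\in\Rp$ and $e\colon[0,d]\to X$, or $\alpha=\od$,
$d\in\Rpe$ and $e\colon[0,d)\to X$. We write $|U|=d$, $\dom U=\dom e$ and
$U^t=e^t=e(t)$. An equation $U^t=a$ always includes the assertion that
$t\in\dom U$. The trajectory with empty domain is denoted by $\emp$.

If $\alpha=\cc$, we call $U$ \emph{convergent}, call the instant $|U|$ its
\emph{endpoint}, and put $\last U=U^{|U|}$. Otherwise $U$ is \emph{divergent} and
has no endpoint, even if its domain is closed. A divergent trajectory is
determined by its graph.

\begin{definition}[Concatenation]\label{def:conc}
Let $U_0,U_1,\dots$ be a non-empty, finite or infinite sequence of trajectories in
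which every member that has a successor is convergent. Put
$s_n=|U_0|+\dots+|U_{n-1}|$. The \emph{concatenation} $U_0\conc U_1\conc\cdots$ is
the trajectory whose graph consists of the pairs
\[
\brks{s_n+t,\ U_n^t}\qquad(t\in\dom U_n,\text{ with }t<|U_n|\text{ if $U_n$ has a successor}).
\]
It is convergent iff the sequence has a last member and that member is convergent.
\end{definition}

\noindent
A member with a successor thus occupies $[s_n,s_{n+1})$. Finite concatenations
arise by iterating the binary one, and an infinite concatenation is divergent with
domain $[0,\sum_n|U_n|)$.

\begin{definition}[Hybrid monad~\cite{GJN18,GN19}]\label{def:H}
Let $HX$ be the set of trajectories over $X$, and let
$\eta(a)=\brks{\cc,0,\lambda t.\,a}$. Given $f\colon X\to HY$ and $U\in HX$, put
\[
D=\{t\in\dom U\mid f(U^s)\ne\emp\text{ for all }s\le t\},\qquad
e^t=f(U^t)^0\quad(t\in D).
\]
If $U$ has an endpoint and it belongs to $D$, then
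$f^\star U=\brks{\cc,|U|,e}\conc f(\last U)$. Otherwise $f^\star U$ is the
divergent trajectory with graph $e$.
\end{definition}

\noindent
The second case collects the three divergent clauses of the definition
in~\cite{GN19}. The map $Hh$ applies $h$ to the values of a trajectory and changes
neither its domain nor its tag $\alpha$.

Goncharov, Jakob and Neves~\cite{GJN18} equip $\HH=(H,\eta,(-)^\star)$ with an
iteration operator and prove that it is an Elgot monad. This is the operator used
in~\cite{GN19}, and by Section~\ref{sec:prelim} it satisfies \eqref{eq:fix}
and~\eqref{eq:ren}. \emph{From now on, $(-)^\dagger$ is any iteration operator on
$\HH$ with these two properties.}

Let $\kappa\colon HA\to H(A\times2)$ pair the value at the endpoint, if there is
one, with $\True$, and all other values with $\False$. Clearly
$\kappa(Hh)=H(h\times\id)\kappa$. For a guard $b\colon A\to2$ and a body
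$l\colon A\to HA$, define the \emph{loop operator} $L_{b,l}\colon HA\to HA$ by
\[
L_{b,l}=(f_{b,l}^\dagger)^\star\kappa,\qquad
f_{b,l}(a,c)=\begin{cases}(H\inr)(\kappa\,l(a))&\text{if $b(a)$ and $c$,}\\
\eta(\inl a)&\text{otherwise,}\end{cases}
\]
where $f_{b,l}\colon A\times2\to H(A+A\times2)$. The denotation $\sem p\in HA$ of a
program of type $A$ is given by
\begin{gather*}
\sem{\now a}=\eta(a),\qquad
\sem{\brks{x,y}\ass\brks{a,a'};\,p}=\sem{p[a/x,a'/y]},\\
\sem{\mif{\True}{p}{q}}=\sem p,\qquad\sem{\mif{\False}{p}{q}}=\sem q,\\
\sem C=\brks{\cc,d,\varphi|_I}\text{ if }I=[0,d],\qquad
\sem C=\brks{\od,d,\varphi|_I}\text{ if }I=[0,d),\\
\sem{x\ass p;\,q}=l^\star\sem p,\qquad\sem{W(p)}=L_{b,l}\sem p,\qquad
\text{where }l(a)=\sem{q[a/x]}.
\end{gather*}
In~\cite{GN19} open terms are interpreted as functions of an environment. The
equations above are those clauses evaluated at an environment, whose entries have
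been substituted into the term, so the two presentations agree by structural
induction.

We now compute the loop operator. Say that $U\in HA$ \emph{re-enters} if it is
convergent and $b(\last U)$ holds.

\begin{lemma}\label{lem:loop}
Let $L=L_{b,l}$.
\begin{enumerate}
\item If $U$ re-enters, then $LU=U\conc L(l(\last U))$. Otherwise $LU=U$.
\item If $h\colon A'\to A$ and $l'\colon A'\to HA'$ satisfy $lh=(Hh)l'$, then
$L\,(Hh)=(Hh)\,L_{bh,l'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_{b,l}$.

(1) By \eqref{eq:fix}, $f^\dagger(a,c)$ is $L(l(a))$ if $b(a)$ and $c$ hold, and is
$\eta(a)$ otherwise. So $f^\dagger$ sends $(\kappa U)^t$ to $\eta(U^t)$, except at
the endpoint of a re-entering $U$, where the result is $V=L(l(\last U))$. Now apply
Definition~\ref{def:H}. If $U$ does not re-enter, it returns $U$. If $U$ re-enters
and $V\ne\emp$, it returns $U\conc V$. If $V=\emp$, it returns the divergent
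restriction of $U$ to $[0,|U|)$, which is again $U\conc V$.

(2) Put $g=f_{bh,l'}$. Since $\kappa lh=H(h\times\id)\kappa l'$, both cases in the
definition of $f$ give $f\,(h\times\id)=H(h+h\times\id)\,g$. Hence
$f^\dagger(h\times\id)=(Hh)g^\dagger$ by \eqref{eq:ren}, and
\[
L\,(Hh)=(f^\dagger)^\star H(h\times\id)\kappa=((Hh)g^\dagger)^\star\kappa
=(Hh)\,L_{bh,l'}.\qedhere
\]
\end{proof}

The \emph{run} from $U_0\in HA$ is the sequence $U_0,U_1,\dots$ in which
$U_{n+1}=l(\last U_n)$ if $U_n$ re-enters, and which stops at $U_n$ otherwise.

\begin{lemma}[Loops are concatenations]\label{lem:run}
$L_{b,l}\,U_0$ is the concatenation of the run from $U_0$.
\end{lemma}

\begin{proof}
Write $L=L_{b,l}$. For each member $U_m$ of the run, Lemma~\ref{lem:loop}(1) gives
\begin{equation}\label{eq:unfold}
LU_0=U_0\conc\cdots\conc U_{m-1}\conc LU_m.
\end{equation}
If $U_m$ is the last member, then $LU_m=U_m$ and we are done. Suppose that the run
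is infinite, and let $s_\infty=\sum_n|U_n|$. By \eqref{eq:unfold}, $LU_0$ agrees
with the concatenation on $[0,s_\infty)$. It suffices to show that $LU_0$ is
undefined at every $t\ge s_\infty$: its domain is then $[0,s_\infty)$, which also
forces it to be divergent.

We add a counter. For $U\in HA$, let $U\brks n$ be $U$ with each value $a$ replaced
by $\brks{a,n}$. Put $A_m=A\times\{m,m+1,\dots\}$, and let $L_m$ be the loop
operator on $HA_m$ with guard and body
\[
\brks{a,n}\mapsto b(a),\qquad\brks{a,n}\mapsto l(a)\brks{n+1}.
\]
Then $U_0\brks0,U_1\brks1,\dots$ is a run of $L_0$. Put $V_m=L_0(U_m\brks m)$. We
apply Lemma~\ref{lem:loop}(2) twice.
\begin{itemize}
\item For the projection $\fst\colon A_0\to A$ it gives $LU_0=(H\fst)V_0$. So
$LU_0$ and $V_0$ have the same domain.
\item For the inclusion $i\colon A_m\to A_0$ it gives $V_m=(Hi)(L_m(U_m\brks m))$.
So all values of $V_m$ lie in $A_m$.
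\end{itemize}
Suppose that $V_0^t=\brks{a,n}$ for some $t\ge s_\infty$, and take $m=n+1$. Since
$t\ge s_m$, equation~\eqref{eq:unfold} for $L_0$ yields
$\brks{a,n}=V_m^{t-s_m}\in A_{n+1}$, a contradiction.
\end{proof}

\begin{remark}
The lemma shows that $\sem p$ does not depend on the choice of $(-)^\dagger$.
Unfolding alone would not show this. For $b$ constantly true and $l=\eta$,
Lemma~\ref{lem:loop}(1) merely says that $L(\eta(a))=L(\eta(a))$, whereas
Lemma~\ref{lem:run} gives $L(\eta(a))=\emp$.
\end{remark}

\section{Evolution Semantics}\label{sec:evo}

The judgement $p,t\evo a$ says that $p$ has value $a$ at time $t\in\Rp$. Its rules,
again from~\cite{GN19}, are in Figure~\ref{fig:evo}. We have merged the first two
rules for loops, and corrected the misprinted order of arguments in the second
premise of \rn{wh}{e}{4}.

\begin{figure}[t]
\small
\begin{gather*}
\dfrac{}{\now a,0\evo a}\qquad
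\dfrac{p[a/x,a'/y],t\evo u}{\brks{x,y}\ass\brks{a,a'};\,p,\ t\evo u}\\[2ex]
\dfrac{p,t\evo a}{\mif{\True}{p}{q},\ t\evo a}\qquad
\dfrac{q,t\evo a}{\mif{\False}{p}{q},\ t\evo a}\\[2ex]
\rl{\rn{tr}{e}{1}}{C\To d\qquad t<d}{C,t\evo\varphi(t)}\qquad
\rl{\rn{tr}{e}{2}}{C\To\brks{d,a}\qquad t\le d}{C,t\evo\varphi(t)}\\[2ex]
\rl{\rn{seq}{e}{1}}{(p,s\evo a_s)_{s\le t}\qquad(q[a_s/x],0\evo u_s)_{s\le t}}
 {x\ass p;\,q,\ t\evo u_t}\\[2ex]
\rl{\rn{seq}{e}{2}}{p\To\brks{d,a'}\qquad(p,s\evo a_s)_{s\le d}\qquad
 (q[a_s/x],0\evo u_s)_{s\le d}\qquad q[a_d/x],t\evo u}
 {x\ass p;\,q,\ d+t\evo u}\\[2ex]
\rl{\rn{wh}{e}{1,2}}{p\To o\qquad p,t\evo a\qquad t<|o|}{W(p),t\evo a}\qquad
\rl{\rn{wh}{e}{3}}{p\To\brks{d,a'}\qquad p,d\evo a\qquad\neg b(a)}{W(p),d\evo a}\\[2ex]
\rl{\rn{wh}{e}{4}}{p\To\brks{d,a'}\qquad p,d\evo a\qquad b(a)\qquad
 W(q[a/x]),t\evo u}{W(p),d+t\evo u}
\end{gather*}
\caption{Rules for evolutions}\label{fig:evo}
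\end{figure}

\begin{theorem}[Soundness and Adequacy]\label{thm:main}
For every program $p$,
\begin{enumerate}
\item $p,t\evo v$ iff $\sem p=\brks{\alpha,d,e}$, $t\le d$ and $e^t=v$;
\item $p,d\evo v$ and $p\To\brks{d,w}$ iff $v=w$, $\sem p=\brks{\cc,d,e}$ and
$e^d=v$.
\end{enumerate}
\end{theorem}

\noindent
To prove this by induction we need to know what the duration judgement says about
\emph{divergent} trajectories. An example shows that only an inequality can be
expected.

\begin{example}
Let $\Omega=(y\ass t.\,0\mathbin{\&}\False)$, so that $\sem\Omega=\emp$. The program
\[
x\ass(y\ass t.\,t\mathbin{\&}y\le2);\ \mif{1<x<2}{\Omega}{\now x}
\]
has outcome $\brks{2,2}$, but it denotes a divergent trajectory with domain $[0,1]$.
If it is used to initialise a loop, the value at time $1$ can only be obtained by
\rn{wh}{e}{1,2}, which demands a duration strictly greater than $1$.
\end{example}

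\begin{definition}\label{def:fit}
A trajectory $U$ \emph{fits} an outcome $o$ if either $U$ is convergent and
$o=\brks{|U|,\last U}$, or $U$ is divergent and $\dom U\subseteq[0,|o|)$. A program
$p$ is \emph{correct} if
\begin{itemize}
\item[(E)] for all $t$ and $a$, we have $p,t\evo a$ iff $\sem p^t=a$;
\item[(F)] $\sem p$ fits $o(p)$.
\end{itemize}
\end{definition}

\noindent
Directly from Definitions~\ref{def:conc} and~\ref{def:fit},
\begin{equation}\label{eq:shift}
\text{if $U$ is convergent and $V$ fits $o$, then $U\conc V$ fits $|U|+o$.}
\end{equation}
The next lemma translates the premises in Figure~\ref{fig:evo} that mix the two
judgements.

\begin{lemma}\label{lem:prem}
Let $p$ be correct and $U=\sem p$.
\begin{enumerate}
\item $p,t\evo a$ and $t<|o(p)|$ iff $U^t=a$ and $t$ is not an endpoint of $U$.
\item $p,d\evo a$ and $p\To\brks{d,a'}$ iff $d$ is the endpoint of $U$ and
$a=a'=\last U$.
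\end{enumerate}
\end{lemma}

\begin{proof}
By (E), $p,t\evo a$ means $U^t=a$. By (F), each $t\in\dom U$ satisfies $t<|o(p)|$
unless it is the endpoint, in which case $o(p)=\brks{t,U^t}$. Both claims follow,
since $o(p)$ is the only outcome of~$p$.
\end{proof}

\begin{proposition}\label{prop:correct}
Every program is correct.
\end{proposition}

\begin{proof}
We use induction on size. The case $\now a$ is immediate. A pattern match or a
conditional has the same denotation, outcome and evolution judgements as a smaller
program. The outcome of $C$ is $\brks{d,\varphi(d)}$ if $I=[0,d]$ and is $d$ if
$I=[0,d)$. This gives (F), and it shows that \rn{tr}{e}{1} and \rn{tr}{e}{2} derive
exactly the judgements $C,t\evo\varphi(t)$ with $t\in I$, which is (E).

\medskip\noindent\emph{Sequencing.}
Consider $x\ass p;\,q$. Put $U=\sem p$ and $l(a)=\sem{q[a/x]}$, and let $D$ and $e$
be the data of Definition~\ref{def:H} for $l^\star U$. By (E) for $p$ and the
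$q[a/x]$, the premises of \rn{seq}{e}{1} can be met exactly when $t\in D$, and then
$u_t=e^t$. So this rule derives exactly the graph of $e$. By
Lemma~\ref{lem:prem}(2), the first three premises of \rn{seq}{e}{2} say that $d$ is
the endpoint of $U$ and belongs to $D$.

Suppose that $D$ contains no endpoint of $U$. Then \rn{seq}{e}{2} never applies, and
$l^\star U$ is divergent with graph $e$, which gives (E). Moreover
$D\subseteq[0,|o(p)|)$ by Lemma~\ref{lem:prem}(1), so (F) follows
from~\eqref{eq:mono}.

Suppose that $D$ contains the endpoint $d$ of $U$, and let $a=\last U$. Then
$l^\star U=\brks{\cc,d,e}\conc l(a)$. The rule \rn{seq}{e}{2} contributes exactly the
pairs $\brks{d+t,l(a)^t}$ with $t\in\dom l(a)$. As $e^d=l(a)^0$, the two rules
together derive the graph of $l^\star U$, which gives (E). By \rn{seq}{d}{2,3} the
outcome is $d+o(q[a/x])$, so (F) follows from~\eqref{eq:shift}.

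\medskip\noindent\emph{Loops.}
Consider $W(p)$, with $l$ as above, and let $U_0,U_1,\dots$ be the run from $\sem p$.
Put $p_0=p$ and $p_{n+1}=q[\last U_n/x]$ whenever $U_n$ re-enters. Each $p_n$ is
correct by the induction hypothesis, and $\sem{p_n}=U_n$. By Lemma~\ref{lem:run},
\[
\sem{W(p)}=U_0\conc U_1\conc\cdots.
\]
By Lemma~\ref{lem:prem}, the evolution rules for $W(p_n)$ amount to the following.
\begin{itemize}
\item[(a)] The rules \rn{wh}{e}{1,2} and \rn{wh}{e}{3} give $W(p_n),t\evo U_n^t$ for
all $t\in\dom U_n$, except for the endpoint if $U_n$ re-enters.
\item[(b)] If $U_n$ re-enters, \rn{wh}{e}{4} leads from $W(p_{n+1}),t\evo u$ to
$W(p_n),|U_n|+t\evo u$. Otherwise it does not apply.
\end{itemize}
Since derivations are well-founded, a derivation for $W(p_0)$ consists of one
instance of (a), for some $n$, followed by $n$ instances of (b). The resulting
judgements $W(p),s_n+t\evo U_n^t$ are exactly the pairs in
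Definition~\ref{def:conc}. This proves (E).

For (F), note that $p_n\To\brks{|U_n|,\last U_n}$ whenever $U_n$ is convergent. If
the run is infinite, \rn{wh}{d}{5} gives the outcome $\sum_n|U_n|$, and the
concatenation is divergent with domain $[0,\sum_n|U_n|)$, as required. If the run
stops at $U_m$, then $U_m$ fits $o(W(p_m))$: by \rn{wh}{d}{2} when $U_m$ is
convergent, since the guard then fails at $\last U_m$, and by \eqref{eq:mono} when
$U_m$ is divergent. For $n<m$, the rule \rn{wh}{d}{3,4} gives
$o(W(p_n))=|U_n|+o(W(p_{n+1}))$. Applying \eqref{eq:shift} $m$ times proves (F).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:correct}, $p$ is correct. The first clause is (E), and the
second is Lemma~\ref{lem:prem}(2).
\end{proof}

\section{Conclusions and Further Work}

Adequacy of \hc{} rests on two facts: a loop denotes the concatenation of its run,
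and the duration of a program bounds its trajectory in the sense of
Definition~\ref{def:fit}. The first needs only the fixpoint and renaming laws. Hence
the way in which hybrid iteration is constructed has no influence on the meaning of
any program.

We have not reproved the auxiliary adequacy theorem of~\cite{GN19} for the duration
monad, since the main theorem no longer depends on it. The counter argument would not
apply there, because a divergent duration carries no values on which a counter could
be read. It would be interesting to know how far the argument extends to combinations
of $\HH$ with nondeterministic or probabilistic choice, where a single run must be
replaced by a tree of runs.

\begin{thebibliography}{9}

\bibitem{BE93}
S.~L. Bloom and Z.~\'Esik.
\emph{Iteration Theories: The Equational Logic of Iterative Processes}.
Springer, 1993.

\bibitem{DG20}
T.~L. Diezel and S.~Goncharov.
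Towards constructive hybrid semantics.
In \emph{FSCD 2020}, LIPIcs 167, 24:1--24:19, 2020.

\bibitem{Gon21}
S.~Goncharov.
Uniform Elgot iteration in foundations.
In \emph{ICALP 2021}, LIPIcs 198, article 131, 2021. arXiv:2102.11828.

\bibitem{GJN18}
S.~Goncharov, J.~Jakob and R.~Neves.
A semantics for hybrid iteration.
In \emph{CONCUR 2018}, LIPIcs 118, article 22, 2018. Full version: arXiv:1807.01053.

\bibitem{GN19}
S.~Goncharov and R.~Neves.
An adequate while-language for hybrid computation.
In \emph{PPDP 2019}, ACM, 2019. arXiv:1902.07684.

\bibitem{GNP20}
S.~Goncharov, R.~Neves and J.~Proen\c{c}a.
Implementing hybrid semantics: from functional to imperative.
In \emph{ICTAC 2020}, Springer, 2020. arXiv:2009.14322.

\bibitem{NPS25}
R.~Neves, J.~Proen\c{c}a and J.~Souza.
An adequate while-language for stochastic hybrid computation.
arXiv:2507.15913, 2025.

\bibitem{SP00}
A.~Simpson and G.~Plotkin.
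Complete axioms for categorical fixed-point operators.
In \emph{LICS 2000}, 30--41, IEEE, 2000.

\end{thebibliography}

\end{document}
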